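\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{{\bf Example}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\p}{{\bf p}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\cost}{\mathrm{cost}}

\title{On the zero-sum flows of triple systems and block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-sum $n$-flow of a design is an assignment of the weights $\pm1,\ldots,\pm(n-1)$ to its blocks such that the weights of the blocks through each point add up to zero. Akbari, Khosrovshahi and Mofidi conjectured that every Steiner triple system of order $v>7$ has a zero-sum $3$-flow, and that every non-symmetric design has a zero-sum $5$-flow. We prove the first conjecture for all sufficiently large $v$. More precisely, we show that every triple system of sufficiently large order and of arbitrary index has a zero-sum $3$-flow, and that it has a zero-sum $2$-flow if and only if its replication number is even. Further, we disprove the second conjecture. We construct a simple $2$-$(23,11,505)$ design with no zero-sum $5$-flow, and infinitely many simple non-symmetric designs in which a zero-sum $n$-flow requires $n\ge(v+1)/4$.

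\medskip
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05B05, 05B07, 05C21
\end{abstract}

\section{Introduction}

Let $v>k\ge2$ and $\lambda\ge1$ be integers. A $2$-$(v,k,\lambda)$ {\em design} consists of a $v$-set of points and a collection of its $k$-subsets, the {\em blocks}, which cover every pair of points exactly $\lambda$ times. For $k=3$ it is a {\em triple system} $\TS(v,\lambda)$, and for $k=3$, $\lambda=1$ it is a {\em Steiner triple system} $\STS(v)$. A {\em zero-sum $n$-flow} of a design is a vector in the null space of its point--block incidence matrix with all entries in $\{\pm1,\ldots,\pm(n-1)\}$. In other words, it is a $1$-trade which uses every block of the design, and uses it fewer than $n$ times. The least such $n$ is the {\em flow number} of the design.

A symmetric design has a nonsingular incidence matrix and hence no flow. Akbari, Khosrovshahi and Mofidi \cite{AKM} proved that every non-symmetric design has a zero-sum $n$-flow for some $n$, and they proposed two conjectures on the size of $n$ (see also \cite[Conjectures~1.2 and~1.3]{AMPW}). The {\em $3$-flow conjecture} states that every $\STS(v)$ with $v>7$ has a zero-sum $3$-flow. The {\em $5$-flow conjecture} states that every non-symmetric design has a zero-sum $5$-flow.

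Akbari, Burgess, Danziger and Mendelsohn \cite{ABDM} obtained the general bound $O(\lambda^2v^2)$ for triple systems. They also showed that for every admissible pair $(v,\lambda)$, with four exceptions, {\em some} $\TS(v,\lambda)$ has a zero-sum $3$-flow. Constant bounds are known for systems with additional structure. Akbari, Maimani, Parsaei Majd and Wanless \cite{AMPW} proved that every cyclic $\STS(v)$ with $v>7$ has a zero-sum $4$-flow, and that many of them have a zero-sum $3$-flow. Bespalov, Mogilnykh and Vorob'ev \cite{BMV}, who treat flows as eigenvectors of the block graph, found zero-sum $5$-flows in the Assmus--Mattson systems of large order. As far as we know, no bound independent of $v$ has been proved for arbitrary Steiner triple systems.

In this paper we determine the flow number of every triple system of sufficiently large order, whatever its index. It is $2$ if the replication number $\lambda(v-1)/2$ is even, and $3$ otherwise (Theorem~\ref{t:main}). In particular, the $3$-flow conjecture has at most finitely many exceptions. On the other hand, we show that the $5$-flow conjecture is false, even for designs without repeated blocks, and that it stays false when $5$ is replaced by any constant (Theorem~\ref{t:counter}).

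For triple systems, it is easy to make the sums at all points small. The difficulty is to make them exactly zero, because almost all blocks may lie in a sublattice of large index. We pass to a lattice whose short vectors can be absorbed, and then show that a random choice of blocks falls into the required coset of this lattice. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Lattices of robustly represented vectors were used for hypergraph matchings by Keevash and Mycroft \cite{KM} and by Han \cite{Han}, and our short signed sets play the role of the switchers of Montgomery \cite{Mon}. The Fourier estimate is in the spirit of Kuperberg, Lovett and Peled \cite{KLP}. No result of these papers is needed in the proofs.

Section~\ref{s:def} fixes the notation, and Section~\ref{s:prel} collects the auxiliary facts. In Section~\ref{s:abs} we construct the lattice and the absorber. In Section~\ref{s:flow} we study the characters of this lattice and obtain the flow numbers of large triple systems. Section~\ref{s:counter}, which can be read independently, contains the counterexamples to the $5$-flow conjecture.

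We stress that the lower bound on $v$ in Theorem~\ref{t:main} is very large and that we have not computed it. For the finitely many Steiner triple systems below this bound, the $3$-flow conjecture remains open.

\section{Definitions}\label{s:def}

\subsection{Designs and signed sets}

Let $(V,\B)$ be a design. Repeated blocks are regarded as different elements of $\B$, and the design is {\em simple} if there are none. For $X\subseteq\B$, the number of blocks of $X$ through a point $p$ is denoted by $d_X(p)$. We identify points and blocks with the unit vectors of $\Z^V$ and $\Z^\B$, respectively. The incidence matrix is then the map
$$N:\Z^\B\to\Z^V,\qquad NB=\sum_{p\in B}p.$$
The {\em sum} of a vector $z$ is the sum of its coordinates, and its {\em norm} $|z|$ is the sum of their absolute values. For $U\subseteq V$, we regard $\Z^U$ as a subgroup of $\Z^V$ and write $\Z^U_0$ for the group of its vectors of sum $0$. The all-one vector is $\one$. A {\em signed set} is a vector $w\in\{0,\pm1\}^\B$. It lies {\em in} $X$ if its support is contained in $X$.

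Until the end of Section~\ref{s:flow}, $(V,\B)$ is a $\TS(v,\lambda)$, and
$$r=\lambda(v-1)/2,\qquad \eps=10^{-5},\qquad L=(\log_2v)^2.$$
Thus every point lies in $r$ blocks, and $rv=3|\B|$. We always assume that $v$ is larger than a suitable absolute constant. The symbols $O$ and $o$ refer to $v\to\infty$ and are uniform in $\lambda$ and in the triple system.

\subsection{Chains}

A sequence of points $\p=(p_1,\ldots,p_j)$, where $j\in\{2,3,4\}$, is {\em admissible} if $p_i\ne p_{i'}$ whenever $i-i'$ is odd. A {\em $j$-chain} with {\em anchors} $\p$ is a sequence of distinct blocks
$$B_i=\{p_i,u_{i-1},u_i\},\qquad i=1,\ldots,j,$$
in which none of the {\em nodes} $u_0,\ldots,u_j$ is an anchor. We identify the chain with the signed set $w=\sum_i(-1)^{i-1}B_i$. Then
\begin{equation}\label{eq:chain}
Nw=\sum_{i=1}^j(-1)^{i-1}p_i+u_0-(-1)^ju_j.
\end{equation}

Suppose that the positive part and the negative part of $z\in\Z^V$ both have norm at least $2$. Take $p_1,p_3$ from the former and $p_2,p_4$ from the latter, respecting multiplicities, and let $w$ be a chain with these anchors. By \eqref{eq:chain}, we have $|z-Nw|\le|z|-2$. We call the passage from $z$ to $z-Nw$ a {\em shortening}. Similarly, a $2$-chain replaces $p_1-p_2$ by $u_2-u_0$. Both operations preserve the sum.

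\subsection{Sparse sets and their lattices}

A set $X\subseteq\B$ is {\em sparse} if $|X|\le v^{1.01}$ and $d_X(p)\le2\eps r$ for every $p\in V$. For such a set we put
$$U(X)=\{p\in V: d_X(p)\le\eps r\},\qquad \A(X)=\{B\in\B\setminus X: B\subseteq U(X)\}.$$
The lattice generated by the vectors $NB$, $B\in\A(X)$, is denoted by $\Lambda(X)$, and
$$\Gamma(X)=\Z_0^{U(X)}\big/\big(\Lambda(X)\cap\Z_0^{U(X)}\big).$$
When $X$ is fixed, we simply write $U$, $\A$, $\Lambda$, $\Gamma$. Note that $U$, $\A$ and $\Lambda$ can only decrease when $X$ increases.

\section{Preliminary lemmas}\label{s:prel}

We use two standard results. Hoeffding's inequality \cite{Hoe} states that a sum of $n$ independent $\{0,1\}$-valued random variables deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/n)$. The other is the following case of the Beck--Fiala theorem.

\begin{lem}[\cite{BF}]\label{l:BF}
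Every collection $X$ of triples has a subcollection $E$ such that $|2d_E(p)-d_X(p)|\le5$ for every point $p$.
\end{lem}

Next we show that chains are plentiful.

\begin{lem}\label{l:chains}
For every admissible $\p$ there is a family $\C(\p)$ of at least $r/40$ chains with anchors $\p$, no two of which share a block.
\end{lem}
\begin{proof}
Choose $u_0\in V$ uniformly at random. Given $u_{i-1}$, choose $B_i$ uniformly among the $\lambda$ blocks through $p_i$ and $u_{i-1}$, and let $u_i$ be its third point. Abort as soon as a node is an anchor. Reading the walk backwards, we see that $u_i$ takes any given value with probability at most $1/v$. So the probability of aborting is at most $20/v$.

A block can be repeated only as $B_i=B_{i-2}$. This forces $u_{i-1}=u_{i-3}$, so that the different blocks $B_{i-2}$ and $B_{i-1}$ share a pair. Hence it cannot happen for $\lambda=1$. For $\lambda\ge2$, it has conditional probability at most $1/2$ for each of $i=3,4$. Therefore we obtain a chain with probability at least $1/4-20/v\ge1/5$, and there are at least $v\lambda^j/5$ chains.

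A given block has at most two possible positions in a chain and two possible orders of its nodes. So it lies in at most $4\lambda^{j-1}$ chains, and every chain meets at most $16\lambda^{j-1}$ chains. A greedy choice gives at least $\lambda v/80\ge r/40$ disjoint ones.
\end{proof}

We fix the families $\C(\p)$ from now on. Every block of a chain contains an anchor, and the chains in $\C(\p)$ are disjoint. Hence, for $Z\subseteq\B$ and $P\subseteq V$, at most
\begin{equation}\label{eq:lost}
\sum_{i=1}^jd_Z(p_i)+4\lambda|P|
\end{equation}
chains of $\C(\p)$ have a block in $Z$ or a node in $P$.

\begin{lem}\label{l:basic}
Let $X$ be sparse.
\begin{itemize}
\item[\rm(i)] We have $|V\setminus U|=O(v^{1.01}/r)=O(v^{0.01})$ and $|\B\setminus\A|=O(v^{1.01})$. Every point of $U$ lies in at most $2\eps r$ blocks outside $\A$.
\item[\rm(ii)] Let $\p$ be an admissible sequence in $U$, and let $Z\subseteq\B$, $P\subseteq V$ satisfy $|Z|\le3\sqrt v$, $|P|\le\sqrt v$. Then at least $r/50$ chains of $\C(\p)$ lie in $\A\setminus Z$ and have no node in $P$.
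\item[\rm(iii)] Every vector of $\Z_0^U$ is congruent modulo $\Lambda$ to $x-x'$ for some $x,x'\in U$. In particular, $|\Gamma|\le v^2$ and $[\Z^U:\Lambda]\le3v^2$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Counting incidences gives $|V\setminus U|\le3|X|/(\eps r)$. At most $|X|+r|V\setminus U|$ blocks are outside $\A$, and at most $\eps r+\lambda|V\setminus U|$ of them contain a given point of $U$.

(ii) By (i) and \eqref{eq:lost}, at most $8\eps r+12\sqrt v+4\lambda\sqrt v<r/200$ chains are excluded.

(iii) By (ii), we can apply shortenings with chains in $\A$ until the norm is at most $2$. The sums of the vectors of $\Lambda$ form the group $3\Z$, and so $[\Z^U:\Lambda]=3|\Gamma|$.
\end{proof}

\section{Absorbing the vectors of a lattice}\label{s:abs}

A vector of $\Lambda(X)$ is an integer combination of blocks, but its coefficients may be large. In this section we find a sparse set $X$ for which the short vectors of $\Lambda(X)$ can be obtained by adding and removing distinct blocks.

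We would like to convert every short vector of sum $1$ into a single point. This is not always possible, but it becomes so after a few extra vectors are admitted.

\begin{lem}\label{l:net}
Let $X$ be sparse. There is a set $R\subseteq\Z^U$, consisting of the points of $U$ and at most $v^{0.1}$ vectors of sum $1$ and norm $3$, with the following property. If $z\in\Z^U$ has sum $1$ and norm at most $9$, and $Z$ is a set of at most $2\sqrt v$ blocks, then $z-Nw\in R$ for some signed set $w$ in $\A\setminus Z$ with $|w|\le22$.
\end{lem}
\begin{proof}
Start with $R=U$. At each step, let $P$ be the union of the supports of the vectors added so far. Suppose that there are an admissible triple $\p$ in $U\setminus P$ and a set $Z$ of at most $3\sqrt v$ blocks such that the vector $g=p_1-p_2+p_3$ satisfies

\smallskip
(*) \emph{$g-Nw\notin R$ for every signed set $w$ in $\A\setminus Z$ with $|w|\le6$.}
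\smallskip

\noindent Then we add $g$ to $R$. We claim that fewer than $M=\lfloor v^{0.1}\rfloor$ steps are possible.

Call an ordered pair of points {\em uncovered} if its entries are equal or lie in no common block of $\A$. By Lemma~\ref{l:basic}(i), there are $O(v^{1.01})$ uncovered pairs. Consider one of the first $M$ steps, and the chains $w\in\C(\p)$ which lie in $\A\setminus Z$ and have no node in $P$. They satisfy $g-Nw=-u_0-u_3$. There are at least $r/50$ of them, and at most $\lambda$ have the same $u_0$. So they give at least $(v-1)/100$ different pairs $(u_0,u_3)$.

Suppose that $u_0\ne u_3$ and that a block $B\in\A\setminus Z$ contains both. We may assume that $B\ne B_2$, since otherwise $u_3=u_1$ and we can take $B=B_1$. Then $w-B$ is a signed set and $g-N(w-B)$ is the third point of $B$, contrary to (*). As the blocks of $Z$ contain at most $18\sqrt v$ ordered pairs, our chains give a set $\Pi(g)$ of at least $v/200$ uncovered pairs.

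Let $g'$ have been added before $g$, and let a pair in $\Pi(g)\cap\Pi(g')$ come from the chains $w$ and $w'$, respectively. Every block of $w'$ meets $P$ and no block of $w$ does. Thus $w-w'$ is a signed set, and $g-N(w-w')=g'$. By (*), the chain $w'$ has a block in $Z$. Different pairs come from disjoint chains $w'$, and so $|\Pi(g)\cap\Pi(g')|\le3\sqrt v$. Hence $M$ steps would produce at least $Mv/200-3M^2\sqrt v$ uncovered pairs, which is too many. The claim follows.

Now let $R$ and $P$ be the final sets, and let $z$ and $Z$ be as in the statement. By Lemma~\ref{l:basic}(ii), all the chains below can be chosen in $\A\setminus Z$ and mutually disjoint. After at most three shortenings, $z$ is a point, and we are done, or it has the form $p-p'+p''$ with $p'\ne p,p''$. A $2$-chain with no node in $P\cup\{p''\}$ replaces $p-p'$ by $u_2-u_0$. Another $2$-chain replaces $p''-u_0$ by a difference of two points outside $P$. So far we have used at most $16$ blocks, and we add them to $Z$. The resulting vector is a point or comes from an admissible triple in $U\setminus P$. Since the process has stopped, at most six further blocks bring it into $R$.
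\end{proof}

\begin{lem}\label{l:path}
Let $X$ and $R$ be as in Lemma~\ref{l:net}, and let $Z$ be a set of at most $\sqrt v$ blocks. Suppose that $a,a'\in R$ and that $a'-a$ belongs to the lattice generated by the vectors $NB$, $B\in\A\setminus Z$. Then there is a sequence in $R$ from $a$ to $a'$ in which every difference of consecutive terms equals $Nw$ for a signed set $w$ in $\A\setminus Z$ with $|w|\le L$.
\end{lem}
\begin{proof}
Let $\cost(z)$ be the least norm of an integer vector $w$, supported on $\A\setminus Z$, with $Nw=z$. If there is no such vector, the cost is infinite. For each $z\in\Z^U$ of sum $1$ and norm at most $9$, fix $\rho(z)\in R$ with $\cost(z-\rho(z))\le22$. Let $\sim_m$ be the equivalence relation on $R$ generated by the pairs whose difference has cost at most $m$, and let $n_m$ be the number of its classes. The argument has three steps.

(i) We show that the relations $\sim_\ell$ and $\sim_{\ell+44}$ coincide for some $\ell$ with $66\le\ell=O(\log v)$. Suppose that $\sim_{m+44}$ and $\sim_{m+88}$ differ. Then there are $g,g'\in R$ with $\cost(g'-g)\le m+88$ and $g\not\sim_{m+44}g'$. For any $c\in R$, put $c'=\rho(c+g'-g)$, so that $c\sim_{m+110}c'$. If a sequence $c=c_0,\ldots,c_s=c'$ had steps of cost at most $m$, then
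$$g,\ \rho(c_0+g-c),\ \ldots,\ \rho(c_s+g-c),\ g'$$
would have steps of cost at most $m+44$. Hence $c\not\sim_mc'$. So every class of $\sim_{m+110}$ contains at least two classes of $\sim_m$, that is, $n_{m+110}\le n_m/2$. Since $|R|\le2v$, this fails for one of the first $O(\log v)$ positive multiples $m$ of $110$. Take $\ell=m+44$.

(ii) We show that $a\sim_\ell a'$. For $z\in\Z^U_0$ with $|z|\le6$, define a map on the classes of $\sim_\ell$ by
$$\tau_z[c]=[\rho(c+z)].$$
It is well defined by (i). As $\ell\ge66$, the map $\tau_0$ is the identity, and $\tau_z\tau_{z'}=\tau_{z+z'}$ whenever $z$, $z'$ and $z+z'$ have norm at most $6$. Fix $x_0\in U$. The maps $\tau_{x-x_0}$, $x\in U\setminus\{x_0\}$, are commuting permutations, so they define an action of the free abelian group $\Z_0^U$. A vector $z\in\Z_0^U$ of norm at most $6$ is a sum of at most three differences of points, and therefore it acts as $\tau_z$.

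For $B,B'\in\A\setminus Z$, the vector $N(B-B')$ has norm at most $6$ and cost at most $2$, so it acts trivially. Since $a'-a$ has sum $0$, it is a sum of such vectors and acts trivially as well. But $|a'-a|\le6$ and $\tau_{a'-a}[a]=[a']$. Thus $a\sim_\ell a'$.

(iii) By (ii), we may assume that $a'-a=Nw$, where $w$ is an integer vector supported on $\A\setminus Z$ and $|w|\le\ell$. As $w$ has sum $0$, we can write $w=\sum_{i=1}^s(B_i-B'_i)$ with $B_i\ne B'_i$ in the support of $w$ and $2s\le\ell$. Put $a_0=a$. By Lemma~\ref{l:net}, we can successively choose signed sets $w_i$ in $\A\setminus Z$ of norm at most $22$, disjoint from one another and from the support of $w$, such that
$$a_i=a_{i-1}+N(B_i-B'_i-w_i)\in R.$$
Then $a'-a_s=N(w_1+\cdots+w_s)$. The vectors $B_i-B'_i-w_i$ and $w_1+\cdots+w_s$ are signed sets of norm at most $11\ell\le L$. So $a_0,\ldots,a_s,a'$ is the required sequence.
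\end{proof}

The signed sets in Lemma~\ref{l:path} may overlap. We now replace them by disjoint ones. By a {\em forest in} $F\subseteq\B$ we mean a forest whose vertices are vectors of $\Z^V$, including all points, and in which each edge $aa'$ carries a signed set $w$ in $F$ with $Nw=\pm(a'-a)$. The signed sets of different edges must have disjoint supports.

\begin{lem}\label{l:forest}
Let $X$ be sparse and $|X|\le v^{1.01}/2$. There are a set $F\subseteq\A(X)$ and a forest in $F$ such that $|F|\le3Lv$, the set $X\cup F$ is sparse, and any two points of $U(X\cup F)$ which are congruent modulo $\Lambda(X\cup F)$ lie in the same component.
\end{lem}
\begin{proof}
Start with $F=\emptyset$ and the edgeless forest on $V$, and proceed in rounds. At the beginning of a round, put $X'=X\cup F$ and $Z=\emptyset$. Apply Lemma~\ref{l:net} to $X'$, and add the missing elements of $R$ to the forest as isolated vertices. While $|Z|\le\sqrt v-L$, look for a signed set $w$ in $\A(X')\setminus Z$ with $|w|\le L$ such that $Nw$ is the difference of two vertices from different components. If there is one, join these vertices and add the support of $w$ to $Z$. If there is none, this round is the last one. At the end of each round, add $Z$ to $F$.

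A round adds at most $\sqrt v$ blocks and at most $v^{0.1}$ vertices. Unless it is the last one, it adds at least $\sqrt v/L-1$ edges, and so it decreases the number of components by at least $\sqrt v/(2L)$. Hence there are at most $2L\sqrt v+1$ rounds, and $|F|\le3Lv$ throughout. The blocks added in a round contain only points with $d_{X'}(p)\le\eps r$. As $\sqrt v\le\eps r$, the set $X\cup F$ stays sparse.

Consider the last round. We have $U(X\cup F)\subseteq R$ and $\A(X\cup F)\subseteq\A(X')\setminus Z$. So two points as in the statement are linked by a sequence as in Lemma~\ref{l:path}. By the stopping rule, consecutive terms of this sequence lie in the same component.
\end{proof}

The lattice in Lemma~\ref{l:forest} may shrink when $F$ is removed. However, this can happen only a logarithmic number of times.

\begin{lem}\label{l:absorber}
There are sparse sets $X$ and $F\subseteq\A(X)$, a set $U'\subseteq U(X)$ with $|V\setminus U'|=O(v^{0.01})$, and a vector $\xi_0\in\{0,1\}^F$ with the following property. If $x,x'\in U'$ and $x-x'\in\Lambda(X)$, then $x-x'=Nw$ for a signed set $w$ in $F$ such that $\xi_0+w\in\{0,1\}^F$.
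\end{lem}
\begin{proof}
Put $X_0=\emptyset$ and $X_{i+1}=X_i\cup F_i$, where $F_i$ and a forest $T_i$ in $F_i$ are obtained by applying Lemma~\ref{l:forest} to $X_i$. This is possible for all $i\le5\log_2v$, because $|X_i|\le3iLv$. Write $U_i$, $\Lambda_i$, $\Gamma_i$ for the corresponding objects.

The inclusions induce homomorphisms $\Gamma_{i+1}\to\Gamma_i$. These are onto, since by Lemma~\ref{l:basic}(ii) a $2$-chain in $\A(X_i)$ converts a difference of two points of $U_i$ into a difference of points of $U_{i+1}$. All the groups have order at most $v^2$, so at most $2\log_2v$ of these maps fail to be injective. Hence $\Gamma_{i+2}\to\Gamma_i$ is injective for some $i$. Put
$$X=X_i,\qquad F=F_i\cup F_{i+1},\qquad U'=U_{i+2}.$$
On $U'$, the congruences modulo $\Lambda_i$, $\Lambda_{i+1}$ and $\Lambda_{i+2}$ define the same partition. Adjacent vertices of $T_i$ or $T_{i+1}$ are congruent modulo $\Lambda_i$. So, by Lemma~\ref{l:forest}, the components of either forest induce exactly this partition of $U'$.

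Choose a root in each class. Direct the edges of $T_i$ towards the roots and those of $T_{i+1}$ away from the roots, and direct the components without a root arbitrarily. For an edge directed from $a$ to $a'$, choose the sign of its signed set $w$ so that $Nw=a'-a$. Let $\xi_0$ be $1$ on the blocks which then have coefficient $-1$, and $0$ on the rest of $F$. If $x$ and $x'$ are in the same class, follow $T_i$ from $x'$ to the root and then $T_{i+1}$ from the root to $x$. As $F_i\cap F_{i+1}=\emptyset$, the sum of the signed sets along this walk is as required.
\end{proof}

Call a vector $\xi\in\{0,1\}^\B$ {\em typical} if each family $\C(\p)$ contains at least $r/1000$ chains $w$ with $\xi+w\in\{0,1\}^\B$. The next proposition is the only result of this section that is used later.

\begin{pro}\label{p:complete}
There is a sparse set $X$ with the following property. Let $\xi$ be typical and $f\in\Z^V$. If $f-N\xi$ belongs to $\Lambda(X)$ and its coordinates are at most $r^{0.9}$ in absolute value, then $f=N\xi'$ for some $\xi'\in\{0,1\}^\B$.
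\end{pro}
\begin{proof}
Take $X$, $F$, $U'$, $\xi_0$ from Lemma~\ref{l:absorber}. We modify $\xi$ step by step, and write $z=f-N\xi$ for the current error. Only blocks of $\A$ will be affected, so that $z\in\Lambda\subseteq\Z^U$ at all times. First we replace the values of $\xi$ on $F$ by $\xi_0$. After this,
\begin{equation}\label{eq:start}
|z_p|\le r^{0.9}+2\eps r\quad\hbox{for all }p,\qquad |z|\le vr^{0.9}+3|F|=o(rv).
\end{equation}
A block is {\em used} if its value has been changed since this moment, and a point is {\em busy} if it lies in more than $\eps r$ used blocks. A chain $w$ is {\em available} if it consists of unused blocks of $\A\setminus F$, its nodes are in $U'$ and are not busy, and $\xi+w\in\{0,1\}^\B$. We carry out three stages.

(a) While the sum of $z$ is nonzero, take an available $2$-chain $B_1-B_2$ whose anchors are in $U$ and are not busy. Replace $\xi$ by $\xi+B_1$ if the sum is positive, and by $\xi-B_2$ otherwise. The sum is divisible by $3$, so it eventually becomes $0$.

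(b) While $|z|\ge4$, shorten $z$ by an available $4$-chain $w$, and replace $\xi$ by $\xi+w$.

(c) If now $z=p_1-p_2\ne0$, add to $\xi$ an available chain with anchors $(p_1,p_2)$.

We check that the required chains exist. By \eqref{eq:start}, the three stages use $o(rv)$ blocks in total, so there are always $o(v)$ busy points. When a point $p$ becomes busy, it lies in at most $\eps r+4$ used blocks, and hence $|z_p|\le4\eps r$. Later it occurs only as an anchor in (b) or (c), where each new used block through $p$ decreases $|z_p|$ by one. So no point ever lies in more than $6\eps r$ used blocks. A point of $U$ also lies in at most $2\eps r$ blocks outside $\A$ and at most $2\eps r$ blocks of $F$. Since the original vector was typical, \eqref{eq:lost} shows that for any admissible anchors in $U$ at least
$$r/1000-40\eps r-o(r)>0$$
chains are available.

At the end, $z=x-x'\in\Lambda$ for some $x,x'\in U'$, and $\xi$ still equals $\xi_0$ on $F$. Adding the signed set given by Lemma~\ref{l:absorber} makes the error zero.
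\end{proof}

\section{Flow numbers of large triple systems}\label{s:flow}

Let $X$ be as in Proposition~\ref{p:complete}, and put $Y=V\setminus U$. It remains to find a typical vector $\xi$ for which $N\xi$ lies in a prescribed coset of $\Lambda$.

For $t\in\R/\Z$, let $\|t\|$ be its distance from $0$, and let $e(t)=\exp(2\pi{\rm i}t)$. For $\theta\in(\R/\Z)^V$ we write $\theta(B)=\sum_{p\in B}\theta_p$, and we call $B$ a {\em defect} of $\theta$ if $\theta(B)\ne0$. The character group of $\Z^V/\Lambda$ is
$$G=\{\theta\in(\R/\Z)^V:\theta(B)=0\hbox{ for all }B\in\A\}.$$
By Lemma~\ref{l:basic}(iii), it is the product of the torus $(\R/\Z)^Y$ and a group of order at most $3v^2$. We first show that a character which nearly vanishes on all blocks is close to one of order dividing $6$.

\begin{lem}\label{l:six}
Let $\theta\in G$ and $\sum_{B\in\B}\|\theta(B)\|^2\le v^{0.12}$. Then $\theta=\theta^0+\delta$, where $\theta^0\in G$, $6\theta^0=0$, and $\delta$ is a real vector supported on $Y$ with coordinates $O(v^{-0.44})$.
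\end{lem}
\begin{proof}
As $\theta$ has $O(v^{1.01})$ defects, the Cauchy--Schwarz inequality gives $\sum_B\|\theta(B)\|=O(v^{0.565})$. Hence all but $o(v)$ points $p$ satisfy
$$s_p:=\sum_{B\ni p}\|\theta(B)\|\le v^{-1/3}.$$
Put $\chi_p=e(\theta_p)$ and $m=\sum_{p\in V}\chi_p$. For a block $B=\{p,q,q'\}$, we have $|\chi_p\chi_q-\overline{\chi_{q'}}|\le2\pi\|\theta(B)\|$. Summing over the blocks through $p$ and over both orders of $q,q'$, we get
$$\lambda\,\big|\chi_p(m-\chi_p)-(\overline m-\overline{\chi_p})\big|\le4\pi s_p.$$
Therefore $|Q(\chi_p)|\le4\pi s_p$, where the polynomial
$$Q(t)=t^3-mt^2+\overline mt-1$$
does not depend on $p$. Let $I$ be the set of $t\in\R/\Z$ for which $e(t)$ is within distance $(4\pi v^{-1/3})^{1/3}$ of a root of $Q$. It is a union of at most three arcs of length $o(1)$. If $\nu$ denotes the distribution of $\theta_p$ for a uniformly random $p\in V$, then $\nu(I)=1-o(1)$.

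Let $H$ be the image of $\Z_0^U$ under $\theta$. It is a quotient of $\Gamma$, and so it has a finite order $h$. All values $\theta_p$, $p\in U$, lie in one coset $\alpha+H$. By Lemma~\ref{l:basic}(iii), every element of $H$ has the form $\theta_p-\theta_{p'}$ with $p,p'\in U$.

For $p\in U$, all but at most $2\eps r$ of the blocks $\{p,q,q'\}$ satisfy $\theta_{q'}=-\theta_p-\theta_q$. Every $q\ne p$ lies in $\lambda$ blocks with $p$. It follows that $\nu(J)\le\nu(-\theta_p-J)+3\eps$ for every $J\subseteq\R/\Z$. Applying this twice, we obtain $\nu(I)\le\nu(I+t)+6\eps$ for every $t\in H$. Averaging over $t$ gives
$$1-o(1)\le\frac{|I\cap(\alpha+H)|}{h}+\frac{|Y|}v+6\eps.$$
Since $|I\cap(\alpha+H)|\le3+o(h)$, we conclude that $h\le3$ and $\alpha+H\subseteq I$.

Any block of $\A$ shows that $3\alpha\in H$. If $h\le2$, then $6\alpha=0$. If $h=3$, then the three numbers $e(\alpha+t)$, $t\in H$, are within $o(1)$ of three different roots of $Q$. Their product is $e(3\alpha)$, a cube root of unity, while the product of the roots of $Q$ is $1$. So $3\alpha=0$. In all cases, $6\theta_p=0$ for every $p\in U$.

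Finally, for $q\in Y$ let $\theta^0_q$ be a multiple of $1/6$ nearest to $\theta_q$, let $\delta_q\in[-1/12,1/12]$ be the remainder, and put $\theta^0=\theta$ on $U$. At least $r-\lambda|Y|\ge r/2$ blocks through $q$ have their other two points in $U$, and each of them satisfies $\|\theta(B)\|\ge|\delta_q|$. Thus $\delta_q^2\le2v^{0.12}/r=O(v^{-0.88})$.
\end{proof}

Characters of order $2$ and $3$ do occur, for instance in the projective and the affine Steiner triple systems. The next lemma shows that they vanish on the constant vectors that we need. Put $r_0=r/2$ if $r$ is even, and $r_0=r$ otherwise.

\begin{lem}\label{l:arith}
If $\theta\in(\R/\Z)^V$ satisfies $6\theta=0$ and has at most $\sqrt v$ defects, then $r_0\sum_{p\in V}\theta_p=0$.
\end{lem}
\begin{proof}
Call a point {\em clean} if it lies in no defect. All but at most $3\sqrt v$ points are clean. Since $\theta=3\theta+4\theta$, it is enough to treat two cases.

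\noindent{\bf Case 1.} $3\theta=0$.

Let $p$ be clean. In a block through $p$, the other two points either both have the value $\theta_p$, or have the values $\theta_p+1/3$ and $\theta_p-1/3$. So the last two values occur equally often on $V$, and the sum of all values is $v\theta_p$. As $3$ divides $rv$, it divides $r_0v$, and we are done.

\noindent{\bf Case 2.} $2\theta=0$.

Let $S=\{p:\theta_p=1/2\}$. We may assume that $|S|$ is odd, since otherwise the sum is $0$. A point of $S$ lies in at least $r-\sqrt v$ blocks which have one more point in $S$ and one outside $S$. So both $S$ and $V\setminus S$ have at least $(r-\sqrt v)/\lambda>3\sqrt v$ elements, and both contain a clean point. The blocks through a clean point outside $S$ meet $S$ in $0$ or $2$ points. Hence $\lambda|S|$ is even, and so is $\lambda$. The blocks through a clean point of $S$ give $r=\lambda(|S|-1)$. Therefore $4$ divides $r$, and $r_0$ is even.
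\end{proof}

\begin{pro}\label{p:degrees}
There is a set $D$ of $O(v^{0.11})$ blocks with the following property. Let $f=c\one+Nw$, where $c$ is a multiple of $r_0$ and $w\in\Z^\B$ vanishes on $D$. If $|f_p-r/2|\le v^{0.2}$ for all $p\in V$, then $f=N\xi$ for some $\xi\in\{0,1\}^\B$.
\end{pro}
\begin{proof}
Let $G_6=\{\theta\in G:6\theta=0\}$, so that $|G_6|\le3v^2\,6^{|Y|}$. Start with $D=\emptyset$. As long as some $\theta\in G_6$ has at least one and at most $v^{0.1}$ defects outside $D$, add these defects to $D$. Each step enlarges the subgroup of those elements of $G_6$ whose defects all lie in $D$. So there are $O(v^{0.01})$ steps, and finally $|D|=O(v^{0.11})$.

Let $\xi_B=0$ for $B\in D$, and choose the other coordinates of $\xi$ independently and uniformly from $\{0,1\}$. The mean of $N\xi$ is the vector $\mu$ with $\mu_p=(r-d_D(p))/2$. With respect to the Haar probability measure on $G$, we have
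$$\Pr(f-N\xi\in\Lambda)=\int_G\Phi(\theta)\,d\theta,\qquad
\Phi(\theta)=e(-\langle\theta,f\rangle)\prod_{B\notin D}\frac{1+e(\theta(B))}2.$$
Put $W(\theta)=\sum_{B\notin D}\|\theta(B)\|^2$. If $W(\theta)>v^{0.1}/100$, then the inequality $|\cos\pi t|\le\exp(-2\|t\|^2)$ gives $|\Phi(\theta)|\le\exp(-v^{0.1}/50)$.

Suppose that $W(\theta)\le v^{0.1}/100$. As $W(\theta)+|D|\le v^{0.12}$, we can write $\theta=\theta^0+\delta$ as in Lemma~\ref{l:six}. Every defect $B$ of $\theta^0$ satisfies $\|\theta(B)\|\ge1/7$. Hence $\theta^0$ has at most $49W(\theta)<v^{0.1}$ defects outside $D$, and by the choice of $D$ it has none. By Lemma~\ref{l:arith} and the form of $f$, we get $\langle\theta^0,f\rangle=0$. Therefore
$$\Phi(\theta)=e(\langle\delta,\mu-f\rangle)\prod_{B\notin D}\cos\pi\delta(B).$$
All the cosines are positive, and $\langle\delta,\mu-f\rangle=O(v^{0.01}\,v^{-0.44}\,v^{0.2})=o(1)$. So the real part of $\Phi(\theta)$ is positive.

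Moreover, this real part is at least $1/2$ when $\theta$ vanishes on $U$ and $\|\theta_q\|\le1/(rv)$ for all $q\in Y$. Such $\theta$ form a set of measure at least $(rv)^{-|Y|}/(3v^2)$. By Lemma~\ref{l:basic}(i), we have $|Y|\log(rv)=O(v^{0.01}\log v)$. Altogether,
\begin{equation}\label{eq:prob}
\Pr(f-N\xi\in\Lambda)\ge\exp(-v^{0.02}).
\end{equation}

There are $O(v^4)$ families $\C(\p)$. Each contains at least $r/50$ disjoint chains that avoid $D$, and each such chain can be added to $\xi$ with probability at least $1/16$, independently of the others. By Hoeffding's inequality, $\xi$ fails to be typical with probability at most $\exp(-\sqrt v)$. The same bound holds for the probability that a coordinate of $f-N\xi$ exceeds $r^{0.9}$ in absolute value. In view of \eqref{eq:prob}, some $\xi$ satisfies all the hypotheses of Proposition~\ref{p:complete}, and the assertion follows.
\end{proof}

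We can now determine the flow numbers.

\begin{thm}\label{t:main}
There is an absolute constant $v_0$ such that every $\TS(v,\lambda)$ with $v\ge v_0$ has a zero-sum $3$-flow. It has a zero-sum $2$-flow if and only if $\lambda(v-1)/2$ is even.
\end{thm}
\begin{proof}
Let $D$ be as in Proposition~\ref{p:degrees}. By Lemma~\ref{l:BF}, there is a set $E\subseteq\B\setminus D$ with $d_E(p)=r/2+O(v^{0.11})$ for all $p$. Let $\one_E$ be its characteristic vector, and put
$$f=3N\one_E-r\one.$$
Then $f_p=r/2+O(v^{0.11})$, and Proposition~\ref{p:degrees} gives $\xi\in\{0,1\}^\B$ with $N\xi=f$. The vector $y=\one+\xi-3\cdot\one_E$ takes the values $-2,-1$ on $E$ and $1,2$ outside $E$. Since $Ny=r\one+f-3N\one_E=0$, it is a zero-sum $3$-flow.

If $r$ is even, Proposition~\ref{p:degrees} also gives $\xi\in\{0,1\}^\B$ with $N\xi=(r/2)\one$, and then $2\xi-\one$ is a zero-sum $2$-flow. If $r$ is odd, a sum of $r$ terms $\pm1$ cannot be zero.
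\end{proof}

For $\lambda=1$ we obtain the $3$-flow conjecture of \cite{AKM} for large orders, in a sharp form.

\begin{cor}
For $v\ge v_0$, every $\STS(v)$ has flow number $2$ if $v\equiv1,9\pmod{12}$, and flow number $3$ if $v\equiv3,7\pmod{12}$.
\end{cor}

\section{Designs with no zero-sum $5$-flow}\label{s:counter}

For triple systems, the only congruences that matter are those modulo $2$ and $3$. With larger blocks, other moduli appear, and they may force the weight of a single block to be large.

\begin{lem}\label{l:obstruction}
Let $S$ be a block of a design with block size $k$, and let $m$ be a positive integer coprime to $k$. If every other block meets $S$ in a multiple of $m$ points, then the design has no zero-sum $m$-flow.
\end{lem}
\begin{proof}
Let $y$ be an integer vector with $Ny=0$. Adding the equations at the points of $S$, we get $\sum_B|B\cap S|\,y_B=0$. Hence $m$ divides $ky_S$, and so it divides $y_S$.
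\end{proof}

Recall that a {\em Hadamard design} is a symmetric $2$-$(4n-1,2n-1,n-1)$ design. Any two of its blocks share exactly $n-1$ points. Such a design exists whenever $4n-1$ is a prime power \cite{Pal}, in particular for $n=6$ and for infinitely many $n$.

\begin{thm}\label{t:counter}
Suppose that $n\ge6$ and that a Hadamard design on $4n-1$ points exists. Then there is a simple non-symmetric
$$2\hbox{-}\big(4n-1,\ 2n-1,\ (n-1)(4n^2-8n+5)\big)$$
design with no zero-sum $(n-1)$-flow.
\end{thm}
\begin{proof}
Let $S$ be a block of the Hadamard design and $T$ its complement, so that $|S|=2n-1$ and $|T|=2n$. Let $\mathcal H$ consist of the other $4n-2$ blocks, and put $q=(2n-1)(2n-3)$. By a {\em copy} of $\mathcal H$ we mean its image under a permutation of the points which preserves $S$ and $T$.

We first find $q$ pairwise disjoint copies. Under a uniformly random permutation of this kind, a block of $\mathcal H$ goes to a uniformly random set with $n-1$ points in $S$ and $n$ points in $T$. If fewer than $q$ copies have been chosen, then the expected number of blocks that a random copy shares with them is less than
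$$q(4n-2)^2\Big/\binom{2n-1}{n-1}\binom{2n}{n}.$$
For $n=6$ this equals $47916/426888<1$. When $n\ge6$ increases by one, the numerator grows by a factor less than $3$ and the denominator by a factor more than $9$. So a further disjoint copy can always be chosen.

Now take the following sets, all of size $2n-1$, as blocks:
\begin{itemize}
\item[\rm(a)] the set $S$;
\item[\rm(b)] the sets $T\setminus\{x'\}$, for $x'\in T$;
\item[\rm(c)] the sets $(S\setminus\{x\})\cup\{x'\}$, for $x\in S$ and $x'\in T$;
\item[\rm(d)] the blocks of the $q$ copies of $\mathcal H$.
\end{itemize}
The number of blocks of each type through a pair of points is as follows.
$$
\begin{array}{l||c|c|c|c}
\hbox{pair} & {\rm(a)} & {\rm(b)} & {\rm(c)} & {\rm(d)}\\ \hline\hline
\hbox{inside }S & 1 & 0 & 2n(2n-3) & q(n-2)\\ \hline
\hbox{inside }T & 0 & 2n-2 & 0 & q(n-1)\\ \hline
\hbox{between $S$ and $T$} & 0 & 0 & 2n-2 & q(n-1)
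\end{array}
$$
Since $1+2n(2n-3)=q+2n-2$, every row has the sum $(n-1)(q+2)=(n-1)(4n^2-8n+5)$. So we have a design with the stated parameters, and it has more blocks than points.

The blocks of types (a), (b), (c), (d) meet $S$ in $2n-1$, $0$, $2(n-1)$, $n-1$ points, respectively. Hence no block is repeated. As $n-1$ is coprime to $2n-1$, Lemma~\ref{l:obstruction} applies with $m=n-1$.
\end{proof}

\begin{example}
For $n=6$, we obtain a simple $2$-$(23,11,505)$ design with $1+12+132+99\cdot22=2323$ blocks. Every block other than $S$ meets $S$ in $0$, $5$ or $10$ points. So the weight of $S$ in any integral flow is divisible by $5$, and there is no zero-sum $5$-flow.
\end{example}

This settles the $5$-flow conjecture of \cite{AKM} in the negative.

\begin{cor}
For infinitely many $v$, including $v=23$, there is a simple non-symmetric $2$-design on $v$ points with flow number at least $(v+1)/4$. In particular, the flow numbers of non-symmetric designs are unbounded.
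\end{cor}

\end{document}
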